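\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}

\begin{document}

\title[Snyder's question and the Suzuki groups]{Large simple objects of integral fusion categories: Snyder's question and the Suzuki groups}
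\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Character degrees, semisimple Hopf algebras, fusion categories, doubly transitive groups, Suzuki groups, Kerdock sets}
\subjclass[2020]{Primary 18M20; Secondary 16T05, 20B20, 20C15}

\begin{abstract}
Suppose that an integral fusion category has dimension $d(d+e)$, where $d$ is the dimension of a simple object and $e>1$. For the representations of a finite group, Snyder proved that the dimension is bounded in terms of $e$, and the best bound is known to be $e^4-e^3$. We solve the problem for all integral fusion categories. The best bound is $e^2(e+1)^2(e^2+2e+2)$, and it is attained exactly when $e+1$ is an odd power of $2$, by categories built from the Suzuki groups. For semisimple Hopf algebras the dimension is at most $e^6+e^4$, with the single exception $(d,e)=(448,7)$, and Hopf algebras built from Kerdock sets come asymptotically within a factor $4$ of this bound.
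\end{abstract}

\maketitle

\section{Introduction}

In this paper $\cC$ is an integral fusion category over $\CC$, and $\dim$ means Frobenius--Perron dimension. We fix a simple object $X$ of dimension $d$, and we define $e$ by
$$\dim \cC=d(d+e).$$
The representations of a finite group, or of any semisimple Hopf algebra, form such a category, and $\dim\cC$ is then the order of the group or the dimension of the algebra. We do not assume that $d$ divides $\dim\cC$, so at the outset $e$ is a rational number, which is positive unless $\cC$ is trivial.

For a group $G$, the role of $e$ is well understood. The groups with $e=1$ are the sharply $2$-transitive groups, by a theorem of Berkovich \cite{Berk}. When $e>1$, Snyder \cite{Snyder} found that $|G|$ is bounded in terms of $e$. Isaacs \cite{Isaacs} obtained a bound of order $e^6$, which in many cases is $e^6+e^4$, and Durfee and Jensen \cite{DJ} obtained $e^6-e^4$. Lewis \cite{Lewis} then lowered the exponent to $4$ by a close study of the groups of Gagola \cite{Gagola}, and he proved the best possible bound $e^4-e^3$ for groups with a nontrivial abelian normal subgroup. Hung, Lewis and Schaeffer Fry \cite{HLS} extended that bound to all groups.

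Snyder's question involves only the dimensions of simple objects, so it makes sense for every $\cC$. Dong and Schopieray \cite{DS} studied the categorical form of Gagola's condition, noted its connection with simple objects of large dimension, and left that connection for later work. The bound for groups does not carry over, since Izumi \cite{Izumi} has found categories with $d=4$ and $e=2$. As far as we know, no bound has been given for integral fusion categories or for semisimple Hopf algebras. Our main theorem determines the best one.

\begin{thm}\label{main}
Let $\cC$, $d$ and $e$ be as above, with $e>1$. Then $d\le e^3$, and so $\dim\cC\le e^6+e^4$, unless one of the following holds:
\begin{enumerate}
\item $d=12$ and $e=2$;
\item $d=q^2(q-1)$ and $e=q-1$, where $q\ge 8$ is an odd power of $2$.
\end{enumerate}
All of these exceptions occur.
\end{thm}

The first exception comes from $\PSL_3(2)$, and the others come from the Suzuki groups $\Sz(q)$.

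\begin{cor}\label{sharp}
If $e>1$, then $\dim\cC\le e^2(e+1)^2(e^2+2e+2)$. There is a category attaining this bound if and only if $e+1$ is an odd power of $2$.
\end{cor}

For Hopf algebras exactly one of the exceptions survives, and the exponent $6$ is still correct.

\begin{thm}\label{hopf}
Let $H$ be a semisimple complex Hopf algebra with a simple module of dimension $d$, and write $\dim H=d(d+e)$.
\begin{enumerate}
\item If $e>1$, then $\dim H\le e^6+e^4$ unless $(d,e)=(448,7)$. This exception occurs.
\item For every $e>1$ that is a power of $2$, there is such an $H$ with $\dim H=(e^6-2e^4)/4$.
\end{enumerate}
\end{thm}

Thus the bound of order $e^6$ that preceded Lewis's theorem is the truth for Hopf algebras, and no argument valid for all semisimple Hopf algebras can give the exponent $4$. We have not determined the best asymptotic constant for Hopf algebras, which lies between $1/4$ and $1$.

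Theorem \ref{main} also says something about groups that are nearly sharply $2$-transitive.

\begin{cor}\label{perm}
Let $G$ be a transitive permutation group of degree $k$ in which the stabilizer of some two points is trivial, and write $|G|=k(k-e)$. If $e>1$, then $k\le e^3+e$, unless $(k,e)$ is $(14,2)$ or $((q^2+1)(q-1),q-1)$ with $q\ge8$ an odd power of $2$. These exceptions occur.
\end{cor}

The reason that finite simple groups appear is that a very large simple object forces a doubly transitive group to be present. We write $\cZ(\cC)$ for the Drinfeld center.

\begin{thm}\label{structure}
Suppose $d>e^3>0$. Then $e$ is an integer dividing $d$, and $\cZ(\cC)$ has a braided fusion subcategory $\Rep\Gamma$, where $\Gamma$ is a doubly transitive group of degree $1+d/e$. If $e=1$, then $\Gamma$ is sharply $2$-transitive and $\cC$ has the fusion rules of $\Rep\Gamma$.
\end{thm}

The last sentence extends Berkovich's theorem. It also extends the known relation between finite fields and near-group categories with $d$ invertible objects \cite{Siehler,EGO}.

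We prove Theorem \ref{structure} in Section \ref{sec2}. The opening count there is adapted from \cite{Isaacs,DJ}. The idea of finding a small object of $\cZ(\cC)$ that avoids $X$ was used by Nikshych and Ostrik for integral near-group categories \cite[Appendix]{Ost3}, and sharply $2$-transitive groups arise in a related special case in \cite{DPW}. The proof of Theorem \ref{main} then divides according to whether $\Gamma$ is affine or almost simple. Here we use the list of doubly transitive groups, and hence the classification of finite simple groups. The examples and the results on Hopf algebras occupy the last two sections. Our general reference for tensor categories is \cite{EGNO}.

\section{Doubly transitive groups}\label{sec2}

We assume in this section and the next that $d>e^3>0$. Our first step is to show that $X$ dominates the other simple objects, in the sense of \cite{DJ}.

\begin{lemma}\label{dominate}
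The simple objects $Y\ne X$ span a fusion subcategory $\cD$ of dimension $de$. The number $e$ is an integer, and in the Grothendieck ring
$$YX=XY=(\dim Y)X,\qquad X^2=(d-e)X+\sum_{Y\ne X}(\dim Y)Y.$$
\end{lemma}

\begin{proof}
We have $\sum_{Y\ne X}(\dim Y)^2=de$. If $d=1$, then $e$ is a positive integer, which contradicts $d>e^3$. If $X^*\ne X$, then $e\ge d$, which is again impossible. So $X^*=X\ne\one$.

Let $N_{YZ}^U$ denote the multiplicity of $U$ in $Y\otimes Z$. The element $R=\sum_Z(\dim Z)Z$ satisfies $YR=(\dim Y)R$, and so $dN_{YX}^Z\le\dim Y\dim Z$. For $Y\ne X$, this gives
$$d(\dim Y-N_{YX}^X)=\sum_{Z\ne X}N_{YX}^Z\dim Z\le e\dim Y\le e\sqrt{de}<d.$$
The integer in parentheses is therefore $0$, and $YX=(\dim Y)X$. Taking duals gives $XY=(\dim Y)X$. By Frobenius reciprocity, $X$ does not occur in $YZ$ for $Y,Z\ne X$, and $Y$ occurs $\dim Y$ times in $X^2$. Comparing dimensions, we find that $X$ occurs $d-e$ times in $X^2$.
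\end{proof}

We next recall some facts about a finite group $\Gamma$ acting on a semisimple category (see \cite[Section 4]{DGNO} and \cite{BN}). A simple object $M$ has a stabilizer $\Gamma_M$ and an obstruction class $\beta_M\in H^2(\Gamma_M,\CC^\times)$. The simple objects of the equivariantization correspond to the orbits of pairs consisting of $M$ and an irreducible projective representation of $\Gamma_M$ with this class. The classes are compatible with conjugation. For actions respecting a tensor product, $\beta_{M^*}=\beta_M^{-1}$, and $\beta_{M\otimes M'}=\beta_M\beta_{M'}$ on $\Gamma_M\cap\Gamma_{M'}$ whenever $M\otimes M'$ is simple.

A class is \emph{nondegenerate} if it has only one irreducible projective representation. If that representation has degree $a$, then the group has order $a^2$. Inducing from subgroups shows that
\begin{equation}\label{iso}
\text{a subgroup on which the class is trivial has order dividing $a$,}
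\end{equation}
and that the class remains nondegenerate on Sylow subgroups.

In a multi-fusion category $\cB$ we write $\one=\bigoplus_{i\in\Delta}\one_i$ with each $\one_i$ simple, and $\cB_{ij}=\one_i\otimes\cB\otimes\one_j$. For subsets $x,y$ of $\Delta$, we write $\cB_{xy}$ for the sum of the $\cB_{ij}$ with $i\in x$ and $j\in y$. We say that $\cB$ is indecomposable if every $\cB_{ij}$ is nonzero.

\begin{theorem}\label{gauge}
Let $n=1+d/e$. There are a subcategory $\Rep\Gamma$ of $\cZ(\cC)$ and an indecomposable multi-fusion category $\cB$ with an action of $\Gamma$, such that $\cC\simeq\cB^\Gamma$ and the following hold.
\begin{enumerate}
\item $\Gamma$ is transitive on $\Delta$, and it preserves a partition $\Omega$ of $\Delta$ into $n$ blocks. The action on $\Omega$ is faithful and doubly transitive.
\item $\cD=(\bigoplus_{x\in\Omega}\cB_{xx})^\Gamma$.
\item For distinct $x,y\in\Omega$, the stabilizer $\Gamma_{xy}$ of $x$ and $y$ is transitive on $\Irr(\cB_{xy})$, and $\beta_M$ is nondegenerate for $M\in\Irr(\cB_{xy})$.
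\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cZ_\cD(\cC)$ be the category of objects of $\cC$ equipped with a half-braiding with $\cD$. Let $A$ be the image of $\one$ under the right adjoint of the forgetful functor $\cZ(\cC)\to\cZ_\cD(\cC)$. By \cite[Theorem 4.10]{DMNO} and its proof, $A$ is a connected \'etale algebra of dimension $\dim\cC/\dim\cD=n$. The counit $\epsilon\colon A\to\one$ is an algebra map in $\cZ_\cD(\cC)$. Writing $c$ for the half-braidings, we thus have
\begin{equation}\label{counit}
(1\otimes\epsilon)\,c_{A,Y}=\epsilon\otimes1\qquad(Y\in\cD).
\end{equation}

Since $n>1$, the object $A$ is not simple, and so $\dim\Hom_\cC(A,\one)\ge\dim\End_{\cZ(\cC)}(A)\ge2$. As $n\le d+1$, there is no room for $X$ in $A$. Hence the underlying object of $A$ lies in $\cD$. Naturality and \eqref{counit} now give
$$(\epsilon\otimes1)\,c_{A,A}^2=(1\otimes\epsilon)\,c_{A,A}=\epsilon\otimes1.$$
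By adjunction and duality, an endomorphism of $A\otimes A$ in $\cZ(\cC)$ is determined by its composite with $\epsilon\otimes 1$. So $c_{A,A}^2=1$, and $A$ generates a symmetric fusion subcategory. By Deligne's theorem this is a category of super-representations of a finite group $\Gamma$. An \'etale algebra has no odd part, so the subcategory is $\Rep\Gamma$. Moreover $A=\Fun(\Omega)$ for a faithful transitive $\Gamma$-set $\Omega$ of size $n$.

Let $\cB$ be the category of modules in $\cC$ over the algebra $\Fun(\Gamma)$. This is a multi-fusion category on which $\Gamma$ acts, and $\cC\simeq\cB^\Gamma$ (see \cite[Section 4.2]{DGNO}). The unit of $\cB$ is not simple, because $\Rep\Gamma\to\cC$ is not full. For $\rho\in\Rep\Gamma$, a morphism $\rho\to\one$ in $\cC$ is a $\Gamma$-map $\rho\to\End(\one_\cB)=\Fun(\Delta)$. It commutes with the half-braiding with $Y$ exactly when its image acts in the same way on the left and on the right of $Y$. Since $\End_\cC(\one)=\CC$, the group $\Gamma$ is transitive on $\Delta$. Since $\Rep\Gamma$ is full in $\cZ(\cC)$, only the constant functions act in the same way on both sides of every object. Thus $\cB$ is indecomposable.

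The algebra map $\epsilon\colon\Fun(\Omega)\to\Fun(\Delta)$ comes from a $\Gamma$-map $\Delta\to\Omega$, and we identify the points of $\Omega$ with its fibers. By \eqref{counit}, the objects of $\cD$ lie in $\bigoplus_x\cB_{xx}$. Therefore $X$ is the only simple object in the equivariantization of the nonzero category $\bigoplus_{x\ne y}\cB_{xy}$. The remaining assertions follow from this.
\end{proof}

We now fix some notation. The fusion categories $\cB_{ii}$ all have the same dimension, which we call $w$. The Frobenius--Perron dimension extends to the simple objects of all the $\cB_{ij}$ by $(\dim M)^2=\dim(M\otimes M^*)$. It is multiplicative on nonzero products, and the squares of the dimensions in each $\Irr(\cB_{ij})$ add up to $w$. The dimension in $\cC$ of an equivariant object $Y$ is $\sum_j\dim Y_{ij}$, for any $i$. It follows that each $\dim M$ is rational, and hence an integer.

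Choose distinct $x,y\in\Omega$, points $i\in x$ and $j\in y$, and $M\in\Irr(\cB_{ij})$. Put
$$T=\Gamma_{xy},\quad \tau=|T|,\quad s=|x|,\quad r=|\Irr(\cB_{ij})|,\quad a^2=|\Gamma_M|,\quad \mu=\dim M.$$

\begin{lemma}\label{param}
We have $\tau=s^2ra^2$, $w=r\mu^2$ and $e=sra\mu$. In particular $e^2=w\tau$. The exponent of $T$ divides $sra=\tau/(sa)$, and so it divides $e$.
\end{lemma}

\begin{proof}
The first two equations follow from transitivity. The object $X$ is the sum of $a$ copies of each simple object outside $\bigoplus_z\cB_{zz}$. So $d=(n-1)sra\mu$, which gives the third equation.

Let $g\in T$ have order a power of the prime $\ell$. A Sylow $\ell$-subgroup of a group that is transitive on $k$ points has an orbit of length $k_\ell$. Hence $h=g^{s_\ell}$ fixes a point of $x$ and a point of $y$. The stabilizer of these two points is transitive on $r$ simple objects, so $h^{r_\ell}$ fixes one of them. By \eqref{iso}, the order of $h^{r_\ell}$ divides $a$.
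\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Only the last sentence remains to be proved. If $e=1$, then $\tau=w=s=1$. So $\Gamma$ is sharply $2$-transitive, and $\cD\simeq\Rep\Gamma_x$. The rules in Lemma \ref{dominate} are then those of the Frobenius group $\Gamma$.
\end{proof}

\section{The Grothendieck algebra}

In this section we collect the tools that are common to the affine and almost simple cases. Let $\cK$ be the complexified Grothendieck ring of $\cB$. It is a semisimple algebra, and $\Gamma$ permutes its simple modules. From now on, a \emph{module} means a simple $\cK$-module.

For a module $V$, we put $V_i=\one_iV$ and $V_z=\bigoplus_{i\in z}V_i$. The \emph{support} of $V$ is the set of $z\in\Omega$ with $V_z\ne0$. The stabilizer $\Gamma_V$ acts projectively on $V$, and we write $\tilde g$ for an operator of finite order that implements $g$. The \emph{principal} module $V^0$ is $\CC^\Delta$, on which $M\in\Irr(\cB_{ij})$ acts as $\dim M$ times a matrix unit.

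\begin{lemma}\label{modules}
The following hold.
\begin{enumerate}
\item The modules with $V_i\neq0$ correspond bijectively to the simple modules of the Grothendieck algebra of $\cB_{ii}$. There are at most $w$ of them.
\item We have $s^2r=\sum_V\dim V_x\dim V_y$.
\item If $V\ne V^0$, then $T\cap\Gamma_V$ fixes no nonzero element of $\Hom(V_y,V_x)$.
\item For $t\in T$, the number of fixed points of $t$ on $\Irr(\cB_{xy})$ is $\sum_Vc_V$, where $V$ runs over the modules fixed by $t$, and $c_V$ is the trace of $t$ on $\Hom(V_y,V_x)$.
\item Let $\sigma\in\Gamma$ be an involution that interchanges $x$ and $y$ and commutes with $t$. Suppose that $t,\sigma\in\Gamma_V$, and that either $t$ has odd order, or $t$ and $\sigma$ lie in a subgroup of $\Gamma_V$ with trivial Schur multiplier. Then $c_V=|{\rm tr}(\tilde t|V_x)|^2$. Also, $c_{V^0}$ is the square of the number of fixed points of $t$ in $x$.
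\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\one_i\cK\one_i$ is the Grothendieck algebra of $\cB_{ii}$, whose dimension is at most $w$. Parts (2) and (4) follow from the decomposition
$$\one_x\cK\one_y=\bigoplus_V\Hom(V_y,V_x),$$
in which the left side is the permutation module of $T$ on $\Irr(\cB_{xy})$. This module has a one-dimensional fixed space, and that space lies in the summand for $V^0$. If (3) failed, then summing over cosets of $T\cap\Gamma_V$ would give a second fixed vector. In (5), the operators $\tilde t$ and $\tilde\sigma$ commute, so $\tilde t$ has the same trace on $V_x$ and on $V_y$. On $V^0$ they may be taken to be permutation matrices.
\end{proof}

The first part of the lemma can be sharpened when there are many modules.

\begin{lemma}\label{five8}
If more than $5w/8$ modules have $V_i\ne0$, then $\Irr(\cB_{ii})$ is an abelian group of order $w$.
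\end{lemma}

\begin{proof}
The number $k$ of invertible objects of $\cB_{ii}$ divides $w$, and the other simple objects have dimension at least $2$. If $k\le w/2$, then $|\Irr(\cB_{ii})|\le k+(w-k)/4\le5w/8$, a contradiction. So $\Irr(\cB_{ii})$ is a group of order $w$. A group with more than $5w/8$ conjugacy classes is abelian.
\end{proof}

The next result is an analog of the bound on the size of a partial spread.

\begin{lemma}\label{spread}
If $s=r=1$ and $w>1$, then $n\le w+1$.
\end{lemma}

\begin{proof}
For each $z\in\Omega$, taking the $(z,z)$-component is an equivalence from $\cZ(\cB)$ to $\cZ(\cB_{zz})$ (see \cite[Section 2.5]{KZ}). So $\dim\cZ(\cB)=w^2$. Let $L_z$ be the image of $\one_z$ under the adjoint of the forgetful functor $\cZ(\cB)\to\cB$. Its underlying object is $\bigoplus M\otimes M^*$, where $M$ runs over $\Irr(\cB_{uz})$ for all $u\in\Omega$. Hence $\dim L_z=w$, and $\dim\Hom(L_u,L_z)=r=1$ for $u\ne z$.

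Thus each $L_z$ contains the unit once, and every other simple object $U$ of $\cZ(\cB)$ occurs in at most one $L_z$. By adjunction, its multiplicity there is at most $\dim U$. We conclude that $n(w-1)\le w^2-1$.
\end{proof}

\section{$\Gamma$ affine}

In this section and the next we assume that $e>1$ and $d>e^3$. Since $d=e(n-1)$, this says that
\begin{equation}\label{hyp}
4\le e^2=w\tau<n-1.
\end{equation}
Here we suppose that $\Gamma=N\rtimes\Gamma_0$, where $N$ is a regular elementary abelian $p$-group, and we work toward a contradiction. The translation taking $x$ to $y$ commutes with $T$, so its graph is a $T$-invariant subset of $x\times y$. As $T$ is transitive on $x\times y$, we have $s=1$. We identify $\Delta$ and $\Omega$ with $N$.

The possibilities for $\Gamma_0$ were found by Huppert and Hering (see \cite[Appendix 1]{Liebeck}). The families involving $\SL_k(q)$ with $k\ge3$, ${\rm Sp}_{2k}(q)$ with $k\ge2$ and $G_2(q)'$ have $\tau\ge n-1$, and so do $A_6$ and $A_7$ in degree $16$. By \eqref{hyp}, we are left with these cases:
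\begin{enumerate}
\item[(I)] $\Gamma_0\le{\rm \Gamma L}_1(n)$;
\item[(II)] $n=q^2$ with $q\ge3$, and $\SL_2(q)\le\Gamma_0\le{\rm \Gamma L}_2(q)$;
\item[(III)] $n=p^2$ with $p$ odd, $p\nmid|\Gamma_0|$, and $\Gamma_0$ has a normal subgroup $Q_8$ or $\SL_2(5)$;
\item[(IV)] $n=3^4$ and $\Gamma_0$ has a normal subgroup $\SL_2(5)$ or $2^{1+4}_-$, or $n=3^6$ and $\Gamma_0=\SL_2(13)$.
\end{enumerate}
Outside (I), the group $\Gamma_0$ contains $-1$ when $p$ is odd. In (II), we let $U$ be the group of maps $(v_1,v_2)\mapsto(v_1+uv_2,v_2)$ with $u\in\FF_q$, and we identify each map with $u$. Since $U$ fixes two points, $q$ divides $\tau$.

\begin{lemma}\label{rbig}
We have $r>1$.
\end{lemma}

\begin{proof}
Suppose $r=1$. By Lemma \ref{spread} and \eqref{hyp}, we have $w=1$, and so $\tau=a^2=e^2$. Each $\cB_{zz'}$ has just one simple object, of dimension $1$. Write $\beta_{z,z'}$ for its class. If $H\le\Gamma_0$ fixes $v$ and $v'$, then on $H$ we have
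$$\beta_{0,v+v'}=\beta_{0,v}\beta_{v,v+v'}=\beta_{0,v}\beta_{0,v'},$$
since translation by $v$ centralizes $H$. Take $x=0$, and let $\beta=\beta_{0,y}$ be the nondegenerate class on $T$. Then $\beta^p=1$, so $T$ is a $p$-group.

In (I) the group $T$ is cyclic, so $\beta=1$. If $p$ is odd and $-1\in\Gamma_0$, then conjugation by $-1$ gives $\beta=\beta_{0,-y}=\beta^{-1}$, and again $\beta=1$. Both contradict $a>1$. So we are in (II) with $q=2^m$. If $q=8$, then $\tau=8$, which is not a square.

Suppose $q\ne8$. Let $f(z,u,u')\in\FF_2$ be the commutator form of $\beta_{0,(z,0)}$ on $U$. It is trilinear, and it is alternating in $u,u'$. So it is a linear combination of monomials $z^{2^i}u^{2^j}u'^{2^k}$ with $0\le i,j,k<m$ and $j\ne k$. The diagonal subgroup of $\SL_2(q)$ shows that $f(tz,t^2u,t^2u')=f(z,u,u')$ for $t\in\FF_q^\times$. Hence each monomial that occurs has $2^i+2^{j+1}+2^{k+1}\equiv0\pmod{q-1}$. This is impossible for $m\ge4$, and for $m=2$ it forces $j=k$. So $f=0$, and $\beta_{0,(1,0)}$ is trivial on $U$. By \eqref{iso}, $q$ divides $e$, contrary to \eqref{hyp}.
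\end{proof}

By Lemma \ref{modules}(2), there is a module $V\ne V^0$ whose support has at least two points. We fix $V$, and we put $G=\Gamma_V$ and $W=G\cap N$. For $z$ in the support, Lemma \ref{modules}(1) and \eqref{hyp} give
\begin{equation}\label{large}
|\Gamma_z:G_z|\le w-1,\qquad |G_z|\ge\frac{(n-1)\tau}{w-1}>\tau^2.
\end{equation}
In particular,
\begin{equation}\label{nofix}
\text{$G$ fixes no point of $\Omega$,}
\end{equation}
since otherwise one of these groups $G_z$ would fix two points. Thus no normal subgroup of $G$ has exactly one fixed point. Note also that if $W=1$, then $G$ embeds in $\Gamma_0$ by taking linear parts.

Let $x$ lie in the support, and let $J=G_x$. The operators $\tilde v$ with $v\in W$ form a basis of a twisted group algebra $E$, and $J$ acts on $E$ by conjugation.

\begin{lemma}\label{weil}
Suppose $W\ne1$.
\begin{enumerate}
\item The only elements of $E$ fixed by $J$ are the scalars, and $p$ divides $\tau$.
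\item Suppose that $J$ has a nontrivial cyclic normal subgroup $Q$ acting Frobeniusly on $N$. Then $p=2$ and $|W|=(|Q|-1)^2$. Also, $|Q|$ is prime, and $J$ induces every automorphism of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\ne v\in W$, the group $C_J(v)=G_x\cap G_{x+v}$ acts on $\CC\tilde v$ by a character. This character is nontrivial by Lemma \ref{modules}(3), because $\tilde v$ maps $V_x$ onto $V_{x+v}$. It has order $p$, because $\tilde v^p$ is a scalar. This proves (1).

By (1), $J$ is transitive on the primitive central idempotents of $E$. The center of $E$ is spanned by some of the $\tilde v$, so a generator of $Q$ has trace $1$ on it. Hence $Q$ fixes exactly one of these idempotents, and $J$ must fix it too. Therefore $E=\End(Y)$ for a space $Y$ of dimension $u=|W|^{1/2}$, and $J$ acts projectively and irreducibly on $Y$.

Lift $Q$ to a linear action on $Y$. By Clifford's theorem, its constituents are permuted transitively by $J$, and they have a common multiplicity $k$ dividing $u$. Computing the dimension of the fixed space of $Q$ in $E$ in two ways gives
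$$uk=1+(u^2-1)/|Q|.$$
So $uk-1$ is a proper divisor of $u^2-1$. As $u$ and $k$ are powers of $p$, this forces $k=1$ and $|Q|=u+1$. Thus exactly one character of $Q$ is missing from $Y$, and we may choose the lift so that it is the principal character. Then $J$ preserves the lift, and it is transitive on the nonprincipal characters of $Q$. So $u+1$ is prime, $u$ is even, and (2) follows.
\end{proof}

We can now dispose of the affine groups.

\begin{theorem}\label{affine}
If \eqref{hyp} holds, then $\Gamma$ is not affine.
\end{theorem}

\begin{proof}
If $p\nmid\tau$, then $W=1$ by Lemma \ref{weil}, and $G$ embeds in the $p'$-group $\Gamma_0$. So $G$ fixes a point, contrary to \eqref{nofix}. Hence $p$ divides $\tau$, which rules out (III).

\emph{Cases (II) and (IV) with $p$ odd.} If $J$ contains an element with linear part $-1$, then $W=1$ by Lemma \ref{weil}(2). This element is then central in $G$, contrary to \eqref{nofix}. So $-1\notin J$.

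In (II), we have $w<q$ by \eqref{hyp}, while the subgroups of odd order in $\SL_2(q)$ have index greater than $q$. This contradicts \eqref{large}. If $n=3^4$, then $e\in\{3,6\}$ and $w\le12$. But the subgroups of $\SL_2(5)$ or $2^{1+4}_-$ that avoid $-1$ have index at least $16$, so \eqref{large} fails again. If $n=3^6$, then $\tau=3$ and $|J|>9$. Every subgroup of $\SL_2(13)$ of order greater than $9$ has a normal subgroup of order $2$ or $13$, and this acts Frobeniusly on $N$. Applying this to $J$ gives $W=1$, and applying it to $G$ then contradicts \eqref{nofix}.

\emph{Case (II) with $p=2$.} We have $2\le r\le w<q$. If $q=4$, then \eqref{hyp} gives $e=2$ and $w=1$, so in fact $q\ge8$. Take $x=0$. Since $\SL_2(q)$ has no proper subgroup of index less than $q$, it lies in $J$. If $W=1$, then $\SL_2(q)$ is normal in $G$, contrary to \eqref{nofix}. So $W=N$. If $E$ is commutative, then $J$ is transitive on $n$ idempotents, and $n$ divides $\tau$, which is false. The commutator form of $E$ is therefore nontrivial and $\SL_2(q)$-invariant. So it is $(-1)^{\Tr(\kappa\det(v,v'))}$ for some $\kappa\in\FF_q^\times$, where $\Tr$ is the absolute trace.

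Let $0\ne u\in U$ and $z\in\FF_q$. Put $v=(0,z/u)$ and $\xi=\tilde v^{-1}u(\tilde v)$, so that $\xi$ is a basis element lying over $(z,0)$. Since $u$ is an involution, $u(\xi)=\xi^{-1}$. Since $\tilde v^2$ is a scalar, $\xi^2$ is the commutator of $\tilde v$ and $u(\tilde v)$. Hence $u$ multiplies $\xi$ by $(-1)^{\Tr(\kappa z^2/u)}$. For each $z$, this is a character of $U$. It follows that $1/u+1/u'=1/(u+u')$, that is, $u^2+uu'+u'^2=0$, for all distinct nonzero $u,u'$. This is impossible for $q\ge8$.

\emph{Case (I).} Choose distinct points $x,y$ of the support with $T'=G_x\cap G_y$ as large as possible. By maximality and Lemma \ref{modules}(3), the spaces $V_z$, for the points $z$ of the support that are fixed by $T'$, are pairwise disjoint projective representations of $T'$. So there are at most $\tau$ such points. By \eqref{large}, the $J$-orbit of $y$ has more than $\tau$ points. Therefore $T'$ is not normal in $J$, and $J$ is not cyclic. Thus $Q=J\cap{\rm GL}_1(n)$ is nontrivial. If $W=1$, then $Q$ is normal in $G$, contrary to \eqref{nofix}. So Lemma \ref{weil}(2) applies, and we have $p=2$, $|W|=u^2$ and $|Q|=u+1$.

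The automorphisms that $J$ induces on $Q$ are powers of the squaring map, whose order is $2\log_2u$. Hence $u\le2\log_2u$, and $u$ is $2$ or $4$. We claim that $J$ fixes one of the $Q$-orbits on $W\setminus\{0\}$. If $u=2$, there is only one orbit. If $u=4$, then $W$ is a line over $\FF_{16}$, and the orbits form the group $\FF_{16}^\times/Q$ of order $3$. A generator of $J/Q$ acts on this group as $z\mapsto\alpha z^{-1}$ for some $\alpha$, and so it has a fixed point. This proves the claim.

It follows that $J=QC_J(v)$ for some $v\ne0$. So $u$ divides $\tau$, and $|J|\le(u+1)\tau$. By \eqref{large}, we get $\tau=u\in\{2,4\}$. The $\Gamma_x$-orbit of $V$ therefore has length at least
$$\frac{n-1}{\tau+1}>\frac{w\tau}{\tau+1}\ge\frac{2w}3.$$
By Lemma \ref{five8}, $K=\Irr(\cB_{xx})$ is an abelian group, and the members of this orbit are characters of $K$ that generate its dual. Each has a second point $z$ in its support, and so it is a constituent of the transitive permutation character of $K$ on $\Irr(\cB_{xz})$. Its order thus divides $r$, and $r$ divides $\tau$. Hence $w$ is a power of $2$. Now $e^2=w\tau$ is a power of $2$ less than $n$, so $e^2\le n/2$. On the other hand, $w>(n-1)/(\tau+1)$ gives $e^2>2(n-1)/3\ge n/2$. This is the final contradiction.
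\end{proof}

\section{$\Gamma$ almost simple}

We continue to assume \eqref{hyp}, and $\Gamma$ now has a nonabelian simple socle $S$. We use the list in \cite[Table 7.4]{Cameron}. Comparing orders shows that $\tau\ge n-1$, except possibly for $\PSL_2(11)$ of degree $11$, $A_7$ of degree $15$, $\PSL_3(2)$ of degree $7$, and the groups of Lie rank one in their natural actions. In the first two cases $6$ divides $\tau$, and so $e\ge6$, contrary to \eqref{hyp}. In the third case $e=2$ and $d=12$.

In rank one we set aside the group $\Ree(3)=\PSL_2(8).3$ of degree $28$. For the others, $C=S\cap T$ is cyclic, as in this table.
$$
\begin{array}{c|cccc}
S&\PSL_2(q)&\PSU_3(q)&\Sz(q)&\Ree(q)\\ \hline
n-1&q&q^3&q^2&q^3\\
|C|&(q-1)/(2,q-1)&(q^2-1)/(3,q+1)&q-1&q-1
\end{array}
$$
By Lemma \ref{param}, $|C|$ divides $e$. For $\Sz(q)$, inequality \eqref{hyp} therefore gives $e=q-1$. In the first two columns, it leaves only $\PSL_2(5)$, $\PSU_3(5)$ and $\PSU_3(8)$, each with $e=|C|$. We write $\sigma$ for an involution of $S$ that interchanges $x$ and $y$.

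\begin{lemma}\label{small}
The group $S$ is not $\PSU_3(8)$, $\PSU_3(5)$, or $\PSL_2(5)$ of degree $6$.
\end{lemma}

\begin{proof}
Since $e=|C|$, Lemma \ref{param} gives $\mu=1$ and $sa=|T:C|$. For $\PSL_2(5)$ we have $T=C$, since $T$ is cyclic in ${\rm PGL}_2(5)$.

For $\PSU_3(q)$, put $\ell=2$ if $q=5$, and $\ell=3$ if $q=8$. The outer automorphism groups have orders $6$ and $18$, and $\tau$ divides $e^2$. So $|T:C|$ is $1$ or $\ell$. The element $\sigma$ acts on $C$ by $c\mapsto c^{-q}$, and we may assume that it centralizes $T/C^\ell$. For $q=8$ this follows from coprime action, since $\sigma$ centralizes $T/C$ and $C/C^3$. For $q=5$ we may assume that $\Gamma$ is $S$ or is generated by $S$ and the field automorphism, which commutes with the standard choice of $\sigma$.

If $s=\ell$, then the stabilizer $T_i$ of a point $i\in x$ contains $C^\ell$, so it is normal in $T$ and is normalized by $\sigma$. It then acts trivially on both $x$ and $y$, although it is transitive on $y$. So $s=1$ in all cases. As $\mu=1$, the set $\Irr(\cB)$ is a connected groupoid on $\Omega$, with a vertex group $K$ of order $w=r$. Hence $\cK\cong M_n(\CC K)$. There are at most $w$ modules, with $w\le 21$ in the unitary cases and $w=2$ for $\PSL_2(5)$, and so $S$ fixes all of them.

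Let $S=\PSU_3(8)$. If $a=1$, then $T$ is regular on $\Irr(\cB_{xy})$. But $\sigma$ centralizes the elements of order $3$ in $C$, and these have fixed points by Lemma \ref{modules}(4) and (5). If $a=3$, then $r=7$, so the map $M\mapsto\sigma(M)^*$, whose square is the identity, fixes some $M\in\Irr(\cB_{xy})$. The group $\Gamma_M$ of order $9$ is normalized by $\sigma$ and meets $C^3$ trivially, so it is centralized by $\sigma$. Hence $\beta_M=\beta_M^{-1}$, and $\beta_M=1$. This is a contradiction.

In the other two cases $w=r=|C|/a$ is a nontrivial power of $2$. By \eqref{iso}, we have $|C\cap\Gamma_M|\le a$, so $C$ is transitive on $\Irr(\cB_{xy})$. Let $V$ be the module belonging to a linear character of $K$ of order $2$. It has a basis indexed by $\Omega$ in which every simple object acts as a matrix unit up to sign. The elements of $S$ are thus implemented by signed permutation matrices, which form a central extension of $S$ by $\{\pm1\}$. This extension splits. For $\PSU_3(5)$ the Schur multiplier has order $3$. For $\PSL_2(5)$, an involution fixing $x$ lifts to an involution, which does not happen in $\SL_2(5)$.

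So $S$ acts linearly on $V$, and $C$ acts on $V_x$ by a character $\lambda$ with $\lambda^2=1$. It acts on $V_y$ by $\lambda^\sigma$, which equals $\lambda$. Then $C$ has fixed vectors in the summands of $\one_x\cK\one_y$ for both $V$ and $V^0$, contrary to transitivity.
\end{proof}

The Ree groups need the most care, because the order of $C$ alone would allow $d$ to be as large as $e^4$.

\begin{lemma}\label{ree}
The group $\Gamma$ is not a Ree group or an extension of one.
\end{lemma}

\begin{proof}
Let $q=3^m$ with $m$ odd, and let $n=q^3+1$. We have $\tau=(q-1)f$ with $f$ dividing $m$. Thus $\tau\equiv2\pmod4$, and $s$ and $a$ are odd. The group $T$ contains an involution $t\in S$ that commutes with $\sigma$, and $t$ has no fixed point on $\Irr(\cB_{xy})$. On the other hand, $t$ fixes a point of $x$, and $S$ has trivial Schur multiplier. Call a module \emph{moving} if its support contains $x$ and $y$ and it is not fixed by $S$. By Lemma \ref{modules}(4) and (5), a moving module $V$ exists.

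Suppose $q=3$. Then $s=1$ and $r=2$, and \eqref{hyp} gives $w\le8$. Each pair of points lies in the support of exactly one nonprincipal module. These supports are the lines of a linear space with $k$ points on a line and $\rho$ lines through a point. Here $\rho(k-1)=27$ and $\rho\le w-1\le7$. Since $V$ is moving, $\rho\ne1$. So $\rho=3$ and $k=10$, and the number $28\rho/k$ of lines is not an integer.

Now let $q\ge27$. For $z\in\Omega$, let $Q_z$ be the Sylow $3$-subgroup of $S_z$, which is regular on $\Omega\setminus\{z\}$. By Lemma \ref{param}, $sa$ divides $f$. A Zsigmondy prime divisor of $3^m-1$ exceeds $m$, and hence exceeds $s$. So the subgroup $Y$ of $C$ of this prime order acts trivially on the block $x$. Since $Y$ acts Frobeniusly on $Q_x$, the group $Q_x=[Q_x,Y]$ also acts trivially on $x$.

By \eqref{hyp}, we have $wf\le q^2+q+1$. So Lemma \ref{modules}(1) shows that $|Q_z\cap S_V|\ge q$ for every $z$ in the support of $V$. In particular, $S_V$ fixes no point. By the list of maximal subgroups in \cite{Kleidman}, $S_V$ lies in a subgroup $2\times\PSL_2(q)$ or $\Ree(q^{1/3})$. Each of these has $q+1$ Sylow $3$-subgroups, of order $q$. Hence the support of $V$ has at most $q+1$ points, and the $Q_x$-orbit of $V$ has length $q^2$.

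It follows that $w>q^2$. So $f=s=a=1$ and $r=q-1$. Since $w<2q^2$, all moving modules lie in the orbit of $V$. If there are $k$ of them, then counting the pairs formed by a member of the orbit and a point $z\ne x$ of its support gives $kq^3\le q^2\cdot q$. So $V$ is the only moving module. By Lemma \ref{five8}, every module has dimension at most $1$ at each point. Exactly $q-1$ modules therefore have both $x$ and $y$ in their support. In Lemma \ref{modules}(4), the $q-2$ of them that are fixed by $S$ contribute $1$ each, and $V$ contributes at least $-1$. So $t$ has a fixed point, which is a contradiction.
\end{proof}

Together with Theorem \ref{affine}, these lemmas give the following.

\begin{theorem}\label{list}
Suppose $e>1$ and $d>e^3$. Then either $\Gamma=\PSL_3(2)$ and $(d,e)=(12,2)$, or $\Gamma$ has socle $\Sz(q)$ and $(d,e)=(q^2(q-1),q-1)$.
\end{theorem}

\section{Suzuki groups}

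We now show that the exceptions occur. For a subgroup $H$ of a finite group $G$, let $\cC(G,H)$ be the category of $\CC H$-bimodules in the category of $G$-graded vector spaces. It is an integral fusion category of dimension $|G|$. Its simple objects correspond to the double cosets $HgH$ together with characters $\xi\in\Irr(H\cap H^g)$, and they have dimension $|H:H\cap H^g|\,\xi(1)$ (see \cite{OstMod}). If $H\cap H^g=1$, then we obtain
$$d=|H|,\qquad e=|G:H|-|H|.$$
The permutation actions below are familiar ones, and they are transitive on pairs of points from different blocks. Such actions are studied by Reid \cite{Reid}.

\begin{proof}[Proof of Theorem \ref{main} and Corollaries \ref{sharp} and \ref{perm}]
The bounds in Theorem \ref{main} and Corollary \ref{sharp} follow from Theorem \ref{list}. The bound in Corollary \ref{perm} is the case where $\cC=\cC(G,H)$ and $H$ is a point stabilizer. It remains to give examples.

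Let $G=\PSL_3(2)$, and let $H\cong A_4$ lie in the stabilizer of a point of the projective plane. The stabilizer of two points is the four-group of elations with a given axis. It meets the two corresponding conjugates of $H$ in the subgroups of elations centered at the two points. So these conjugates intersect trivially, and $(d,e)=(12,2)$.

Let $S=\Sz(q)$, with point stabilizer $Q\rtimes C$, where $|Q|=q^2$ and $C$ is cyclic of order $q-1$. Let $\pi\colon QC\to C$ be the projection, and put
\begin{equation}\label{suz}
G=S\times C,\qquad H=\{(b,\pi(b))\mid b\in QC\}.
\end{equation}
There is an involution $\sigma\in S$ that inverts $C$, and $QC\cap(QC)^\sigma=C$. Hence $H\cap H^{(\sigma,1)}$ consists of the pairs $(c,c)$ with $c=c^{-1}$. As $q-1$ is odd, this intersection is trivial. So $d=q^2(q-1)$ and $e=(q^2+1)(q-1)-d=q-1$.
\end{proof}

\section{Hopf algebras}

An integral fusion category is the module category of a semisimple Hopf algebra exactly when it has a fiber functor, that is, a module category with one simple object. We first decide which exceptional pairs allow this.

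\begin{lemma}\label{fiber}
If $e>1$, $d>e^3$ and $\cC$ has a fiber functor, then $(d,e)=(448,7)$.
\end{lemma}

\begin{proof}
Take the modules over $\Fun(\Gamma)$ in the module category given by the fiber functor. They form a semisimple $\cB$-module category with a compatible action of $\Gamma$, and its equivariantization has one simple object. Let $\cM$ be an indecomposable summand, with stabilizer $L\le\Gamma$. Then $L$ is transitive on $\Irr(\cM)$, and $\beta_P$ is nondegenerate for $P\in\Irr(\cM)$. Each $\cM_i=\one_i\otimes\cM$ is a nonzero indecomposable $\cB_{ii}$-module category, so $L$ is transitive on $\Delta$.

Suppose $\Gamma=\PSL_3(2)$. Then $\tau=4$, $w=1$ and $sa=2$. If $s=2$, then $|L|=14|\Gamma_P|$ is $14$ or $56$, and $\Gamma$ has no such subgroup. If $s=1$, then $T$ fixes the three points $x,y,z$ of a line. In the notation of Lemma \ref{rbig}, we get three nontrivial classes with $\beta_{x,y}\beta_{y,z}=\beta_{x,z}$. This is impossible, since $H^2(T,\CC^\times)$ has order $2$.

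So $S=\Sz(q)$ with $q=2^m$, and $|\Gamma:S|=f$ divides $m$. By Lemma \ref{param}, we have $\mu=1$ and $sa=f$. Thus $K=\Irr(\cB_{ii})$ is a group of odd order $w$, and it is transitive on $\Irr(\cM_i)$. Also $|\Delta|=ns$ is odd, so $|\Irr(\cM)|$ is odd. A group with socle $\Sz(q)$ is not the product of two core-free subgroups \cite{LPS}, and so $L\ge S$. For $P\in\Irr(\cM_i)$ with $i\in x$, the group $\Gamma_P$ therefore contains the Sylow $2$-subgroup $Q$ of $S_x$. The restriction $\beta$ of $\beta_P$ to $Q$ is nondegenerate.

Let $C'=C\cap\Gamma_i$ and $k=|C:C'|$. Since $C$ is normal in $T$, the index $k$ divides $s$, and so it divides both $m$ and $q-1$. For $c\in C'$, the set of $M\in K$ with $M\otimes P\cong c(P)$ has odd size and is $Q$-invariant. So it contains some $M$ fixed by $Q$. The map $M\mapsto\beta_M|_Q$ is a homomorphism from $C_K(Q)$ to a $2$-group, and hence it is trivial. It follows that $\beta$ is $C'$-invariant.

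We have $Z(Q)=\Phi(Q)$, and both this group and $Q/Z(Q)$ can be identified with $\FF_q$. An element $t$ of $C\cong\FF_q^\times$ multiplies $Q/Z(Q)$ by $t$ and $Z(Q)$ by $t^{1+\theta}$, where $\theta^2=2q$ (see \cite[Section XI.3]{HB}). Commutators in the twisted group algebra give a $C'$-invariant bilinear pairing $Z(Q)\times Q/\Phi(Q)\to\{\pm1\}$. It is nontrivial because $\beta$ is nondegenerate. Hence $(q-1)/k$ divides $1+\theta+2^j$ for some $j$ with $0\le j<m$. If $2^j>\theta$, we multiply by $\theta/2$ and reduce modulo $q-1$ to obtain $\theta/2+1+2^j/\theta$. In either case,
$$(q-1)/k\le2\theta+1.$$
This fails for $m\ge11$, since $k\le m$. It fails for $m=5,7,9$, since $k=1$ there. So $q=8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hopf}(1)]
The bound follows from Lemma \ref{fiber}. For the exception, take $G$ and $H$ as in \eqref{suz} with $q=8$. By \cite[Section 3]{OstMod}, $\cC(G,H)$ has a fiber functor if there are a subgroup $L$ with $G=HL$ and a class in $H^2(L,\CC^\times)$ that is nondegenerate on $H\cap L$. We take $L=\Sz(8)$, so that $H\cap L=Q$ has order $64$, and we use the class of a double cover $2.\Sz(8)$. The faithful irreducible characters of this cover have degrees $40$, $56$, $64$ and $104$ (see \cite{Atlas}), all divisible by $8$. Since $|L:Q|$ is odd, induction shows that every irreducible projective representation of $Q$ with this class has degree divisible by $8$. So the class is nondegenerate on $Q$. The resulting Hopf algebra has dimension $203840=448\cdot455$.
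\end{proof}

We finish by constructing the family in Theorem \ref{hopf}(2). We use the classical Kerdock set of alternating forms (see \cite{CCKS}). These forms are not closed under addition, but they do satisfy a cocycle identity, and we show that this is enough to define a Hopf algebra.

\begin{proof}[Proof of Theorem \ref{hopf}(2)]
Write $e^2=2n$, so that $n=2^m$ with $m$ odd. Let $F=\FF_n$, with absolute trace $\Tr$. The additive group of $F$ acts on $K=F\oplus\FF_2$ by $v\cdot(x,a)=(x,a+\Tr(vx))$. Put
$$c(x,y)=\sum_{i=1}^{(m-1)/2}\Tr(xy^{2^i}),\quad\text{so that}\quad c(x,y)+c(y,x)=\Tr(xy)+\Tr(x)\Tr(y).$$
For $v\in F$, $k=(x,a)$ and $l=(y,b)$, define a $2$-cocycle on $K$ by
$$\alpha_v(k,l)=(-1)^{c(vx,vy)+a\Tr(vy)}.$$
Its commutator form is the Kerdock form
$$\Tr(v^2xy)+\Tr(vx)\Tr(vy)+a\Tr(vy)+b\Tr(vx).$$
If $v\ne0$ and $(x,a)$ lies in the radical, then $\Tr(vx)=0$ and $vx=a$. Since $\Tr(1)=1$, this gives $(x,a)=0$. So $\alpha_v$ is nondegenerate for $v\ne0$. A direct calculation shows that
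\begin{equation}\label{defect}
\alpha_{v+v'}(k,l)=\alpha_v(v'\cdot k,v'\cdot l)\,\alpha_{v'}(k,l)\,(-1)^{D_{v,v'}(x,y)},
\end{equation}
where
$$D_{v,v'}(x,y)=c(vx,v'y)+c(v'x,vy)+\Tr(v'x)\Tr(vy).$$
This expression is bilinear in $v,v'$, it is a symmetric bilinear form in $x,y$, and $D_{v,v'}(x,x)=\Tr(vv'x^2)$.

Say that a function $\kappa\colon F\to\{\pm1,\pm\sqrt{-1}\}$ \emph{lifts} a symmetric bilinear form $B$ if $\kappa(x+y)=\kappa(x)\kappa(y)(-1)^{B(x,y)}$. Every $B$ has a lift, and an alternating $B$ has a lift with values $\pm1$. Choose an $\FF_2$-basis $b_1,\dots,b_m$ of $F$, and write $v_i\in\{0,1\}\subset\mathbb Z$ for the coordinates of $v$. For $i\le j$, let $\kappa_{ij}$ lift $D_{b_i,b_j}$. For $i<j$, let $\eta_{ij}$ be a lift with values $\pm1$ of the alternating form $D_{b_i,b_j}+D_{b_j,b_i}$. Put
$$\gamma_{v,v'}=\prod_i\kappa_{ii}^{\,v_iv_i'}\ \prod_{i<j}\kappa_{ij}^{\,v_iv_j+v_i'v_j'-(v+v')_i(v+v')_j}\ \eta_{ij}^{\,v_jv_i'}.$$
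Reducing the exponents modulo $2$ shows that $\gamma_{v,v'}$ lifts $D_{v,v'}$. Also, $\gamma$ is a normalized $2$-cocycle in $v,v'$, because the three kinds of factors are carry cocycles, coboundaries, and bilinear maps.

The group $F^\times$ acts by $v\mapsto tv$ and $(x,a)\mapsto(t^{-1}x,a)$. This preserves $\alpha$, $D$ and the action of $F$ on $K$. As $n-1$ is odd, we may replace $\gamma$ by the product of its $n-1$ images, and so we may assume that $\gamma$ is invariant.

Let $H_0$ have basis $h_{v,k}$ for $v\in F$ and $k=(x,a)\in K$, with product and coproduct
$$h_{v,k}h_{v',l}=\delta_{v,v'}\,\alpha_v(k,l)\,h_{v,k+l},\qquad
h_{u,k}\mapsto\sum_{v+v'=u}\gamma_{v,v'}(x)\,h_{v,v'\cdot k}\otimes h_{v',k}.$$
The action of $F$ does not change $x$, so the cocycle identity for $\gamma$ gives coassociativity. Equation \eqref{defect} and the lifting property say that the coproduct is multiplicative. Thus $H_0$ is a bicrossed product Hopf algebra (see \cite{Masuoka}), and $F^\times$ acts on it by Hopf automorphisms.

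As an algebra, $H_0$ is the direct sum of the twisted group algebras of $K$ defined by the $\alpha_v$. For each $v\ne0$, the summand is a matrix algebra of degree $\sqrt{2n}=e$, and $F^\times$ permutes these summands regularly. So the semisimple Hopf algebra $H=H_0\rtimes\CC F^\times$ has a simple module of dimension $d=e(n-1)$. Finally,
$$\dim H=2n^2(n-1)=d(d+e)=(e^6-2e^4)/4.\qedhere$$
\end{proof}

\end{document}
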